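\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\hx}{\widehat x}
\newcommand{\hy}{\widehat y}
\newcommand{\Gt}{\mathcal G^{\mathrm t}}
\newcommand{\Gr}{\mathcal G^{\mathrm r}}
\newcommand{\Gf}{\Gamma_{\mathrm f}}
\newcommand{\one}{\mathbf 1}

\title{Gibbs Measures on Marked Configuration Spaces:\\
Existence and Uniqueness without Superstability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a gas of particles in $\R^d$ that carry unbounded spins with exponential moments and interact via a pair potential with a summable tail. Translation invariance is not assumed. We prove that for $d\le3$ stability of the energy, with no superstability, implies the existence of tempered Gibbs measures and Ruelle's bound on their correlation functions at every activity. In all dimensions we find an explicit range of activities in which exactly one Gibbs measure obeys such a bound. For the classical gas this range contains that of Procacci and Yuhjtman. The restriction $d\le3$ is sharp: for $d\ge4$ there is a bounded stable potential of finite range with no Gibbs measure at large activity, and another one with uncountably many tempered Gibbs measures at every activity.

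\medskip\noindent
\emph{Keywords:} Gibbs measures, marked configuration spaces, stability, Ruelle bound, random-cluster representation.

\noindent\emph{MSC:} Primary 82B21; Secondary 60G55, 82B05.
\end{abstract}

\section{Introduction}

This paper is concerned with the equilibrium states of a continuum gas with unbounded spins. A particle $\hx=(x,\sigma_x)$ has a position $x\in X=\R^d$ and a spin $\sigma_x\in S=\R^m$ with a priori distribution $\chi$. The interaction of two particles is the sum of a positional and a spin-spin part,
\[
\phi(\hx,\hy)=\Phi(x,y)+W_{xy}(\sigma_x,\sigma_y)\in\R\cup\{+\infty\}.
\]
The classical gas is the case $W=0$. Equilibrium states at activity $z>0$ are the Gibbs measures of the formal Hamiltonian $H(\gamma)=\sum_{\{\hx,\hy\}\subset\gamma}\phi(\hx,\hy)$. We ask three questions about them.
\begin{itemize}
\item[(\textbf E)] \emph{Existence}: is there a Gibbs measure for every $z$?
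\item[(\textbf B)] \emph{Bounds}: do the tempered Gibbs measures obey uniform local estimates?
\item[(\textbf U)] \emph{Uniqueness}: for which $z$ is there only one of them?
\end{itemize}

Conache, Daletskii, Kondratiev and Pasurek \cite{CDKP} studied these questions for interactions of finite range. They assume that the positional energy of $N$ particles in a unit cube grows at least like $N^P$ with $P>2$, that the spin attraction grows at most like $|\sigma|^r$, that $e^{c|\sigma|^q}$ is $\chi$-integrable, and that
\begin{equation}\label{A6}
(P-2)(q/r-1)>1.
\end{equation}
They obtain existence, exponential moment bounds, and uniqueness for sufficiently small $z$. Their hypotheses are a strong form of \emph{superstability}. Apart from special classes, such as non-negative or locally stable potentials, the answers to (B) known to us all use superstability, starting with Ruelle's theorem \cite{Ru70}; see also \cite{KPR}.

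The basic thermodynamic requirement is weaker. It is \emph{stability}: $H$ should be bounded below by a sum of one-particle terms. For translation invariant interactions, the entropy method shows that stability is enough for (E). This was proved by Dereudre, Drouilhet and Georgii \cite{DDG} for finite range, by Dereudre and Vasseur \cite{DV} for infinite range, and by R{\oe}lly and Zass \cite{RZ} for marks with a super-exponential moment. That method averages over translations. As pointed out in \cite{DV}, it gives moments of order one only, and Ruelle's estimates are lost.

We show that whether superstability can be dropped depends on the dimension. For $d\le3$, stability gives both (E) and Ruelle's bound on correlation functions, at all activities, without translation invariance and for interactions of infinite range (Theorem~\ref{existence}). It also gives (U) in an explicit range of $z$ (Theorem~\ref{uniqueness}). For $d\ge4$ each of these three statements is false (Theorem~\ref{sharp}). They are restored in all dimensions by a superstability condition weaker than that of \cite{CDKP}. To our knowledge, the answer to (B) and the uniqueness range are new even for the translation invariant classical gas.

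To prove the bound we follow Ruelle's scheme \cite{Ru70}: find the largest box in which the density is too high, and remove the particles in it. The new step is the removal. We thin the particles near the boundary at random, with a slowly varying probability. An identity modelled on the IMS localization formula \cite{CFKS} then shows that the loss of energy is \emph{quadratic} in the gradient of the thinning profile. We adapt this profile to the configuration, in the spirit of the radial cut-offs of Bella and Sch\"affner \cite{BS}. The role of the dimension can be seen on a filament of length $L$ with $L^{d-1}$ particles per unit cube. For it the loss is $L\cdot L^{-2}\cdot L^{2(d-1)}=L^{2d-3}$, which is $O(L^d)$ exactly when $d\le3$.

For the uniqueness we apply a random-cluster representation \cite{ES} to the attractive part of $\phi$ only. An amenability argument, related to that of Burton and Keane \cite{BK}, excludes infinite clusters. The finite clusters form a purely repulsive gas, to which we adapt the recursion and the square-root potential function of Michelen and Perkins \cite{MP}. Earlier uniqueness results are compared with ours in Subsection~\ref{comments}.

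Section~\ref{sec-model} describes the model and states the results. The correlation estimate is proved in Section~\ref{sec-bound}, existence in Section~\ref{sec-exist} and uniqueness in Section~\ref{sec-uniq}. Section~\ref{sec-counter} contains the counterexamples. Two technical proofs are postponed to Section~\ref{sec-aux}.

\section{The model and main results}\label{sec-model}

\subsection{Marked configuration spaces}

Let $\Gamma$ be the space of sets $\gamma\subset X\times S$ whose particles have distinct positions, finitely many of them in each bounded subset of $X$. It carries the $\sigma$-algebra generated by the counting variables. We write $\Gf$ for the finite configurations, $\Gamma_\Lambda$ for those located in $\Lambda\subset X$, and $\gamma_\Lambda$ for the part of $\gamma$ located in $\Lambda$. The number of particles is $N(\gamma)$. If $f$ is a function of one particle, or of its spin, then
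\[
f(\gamma):=\sum_{\hx\in\gamma}f(\hx).
\]

Fix a probability measure $\chi$ on $S$ and put $\dd\hx=\dd x\,\chi(\dd\sigma_x)$. The Lebesgue--Poisson measure on $\Gf$ is $\lambda_z=\sum_{n\ge0}\frac{z^n}{n!}\dd\hx_1\cdots\dd\hx_n$. Thus
\begin{equation}\label{LP}
\int_{\Gamma_\Lambda}e^{f(\eta)}\lambda_z(\dd\eta)=\exp\Big\{z\int_{\Lambda\times S}e^{f(\hx)}\dd\hx\Big\}.
\end{equation}

For $k\in\Z^d$ let $Q_k=k+[-\frac12,\frac12)^d$, let $|k|$ be the maximum norm, and let $B(L)=\{k:|k|\le L\}$. We identify a subset of $\Z^d$ with the union of its cubes. In particular $\gamma_k=\gamma_{Q_k}$.

\subsection{The model}

The potential $\phi$ is any symmetric measurable function with values in $\R\cup\{+\infty\}$. Its positive and negative parts are $\phi^\pm\ge0$. For $\eta\in\Gf$ and a configuration $\gamma$ disjoint from it, set
\[
I^\pm(\eta,\gamma)=\sum_{\hx\in\eta}\sum_{\hy\in\gamma}\phi^\pm(\hx,\hy),\qquad
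H(\eta|\gamma)=H(\eta)+I^+(\eta,\gamma)-I^-(\eta,\gamma).
\]
With $\psi$ and $a$ from (B1) below, $I^-(\eta,\gamma)$ is finite for $\gamma$ in
\[
\Gamma_*=\Big\{\gamma:\ \sum_l\psi(|k-l|)\,a(\gamma_l)<\infty\text{ for all }k\Big\}.
\]
For a potential of finite range we take $\psi$ of finite support, so that $\Gamma_*=\Gamma$.

A \emph{Gibbs measure} is a probability measure $\mu$ on $\Gamma_*$ that satisfies the DLR equations. That is, for each bounded Borel set $\Lambda$, the conditional law of $\gamma_\Lambda$ given $\gamma_{\Lambda^c}$ is proportional to $e^{-H(\eta|\gamma_{\Lambda^c})}\lambda_z(\dd\eta)$ on $\Gamma_\Lambda$. Let $\mathcal G$ be the set of Gibbs measures. By \cite{NZ}, the DLR equations are equivalent to the Georgii--Nguyen--Zessin identity
\begin{equation}\label{GNZ}
\int\sum_{\xi\Subset\gamma}F(\xi,\gamma\setminus\xi)\,\mu(\dd\gamma)
=\iint F(\xi,\gamma)\,e^{-H(\xi|\gamma)}\lambda_z(\dd\xi)\,\mu(\dd\gamma),\qquad F\ge0,
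\end{equation}
where $\xi$ runs over the finite subsets of $\gamma$. The case of one-point sets $\xi$ implies the general case by iteration. The finite-volume measure $\mu_\Lambda\propto e^{-H}\lambda_z$ on $\Gamma_\Lambda$ satisfies \eqref{GNZ} with $\lambda_z$ restricted to $\Gamma_\Lambda$.

The correlation function of $\mu$ is therefore $z^{N(\eta)}r_\mu(\eta)$, where
\[
r_\mu(\eta)=\int e^{-H(\eta|\gamma)}\mu(\dd\gamma).
\]
Since $F(\gamma_\Delta)\le\sum_{\xi\subset\gamma_\Delta}F(\xi)$ for $F\ge0$ and bounded $\Delta$, we have
\begin{equation}\label{dens}
\int F(\gamma_\Delta)\,\mu(\dd\gamma)\le\int_{\Gamma_\Delta}F\,r_\mu\,\dd\lambda_z.
\end{equation}

\subsection{Assumptions on the interaction}

The following three conditions are in force throughout.
\begin{itemize}
\item[\textbf{(B1)}] \emph{Regularity.} There are a measurable function $a:S\to[1,\infty)$, a non-increasing function $\psi\ge0$ with $\psi(0)\ge1$ and $\sum_{k\in\Z^d}\psi(|k|)<\infty$, and $R<\infty$, such that
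\[
\phi^-(\hx,\hy)\le\psi(|k-l|)\,a(\sigma_x)a(\sigma_y),\qquad x\in Q_k,\ y\in Q_l,
\]
and the same bound holds for $\phi^+$ when $|k-l|\ge R$.
\item[\textbf{(B2)}] \emph{Stability.} There is a measurable $b:S\to[0,\infty)$ with $H(\eta)\ge-b(\eta)$ for all $\eta\in\Gf$.
\item[\textbf{(B3)}] \emph{Spin moments.} For some $\eps_0\in(0,1]$ and all $t>0$, $\int_Se^{(1+\eps_0)b+ta}\,\dd\chi<\infty$.
\end{itemize}
A fourth condition will be needed only for $d\ge4$.
\begin{itemize}
\item[\textbf{(SS)}] \emph{Superstability.} There is a measurable function $G\ge0$ of the configurations lying in a single cube, increasing under inclusion, with the following property. With $G(\eta):=\sum_kG(\eta_k)$ and $U:=G+a+b$, every $\eta\in\Gf$ satisfies
\[
H(\eta)\ge G(\eta)-b(\eta),\qquad
I^-(\eta_k,\eta_l)\le\psi(|k-l|)\big[U(\eta_k)+U(\eta_l)\big]\quad(k\ne l).
\]
\end{itemize}
When (SS) is not assumed we put $G=0$, so that $U=a+b$.

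\subsection{Main results}

A configuration is \emph{tempered} if $\sup_{L\ge1}L^{-d}U(\gamma_{B(L)})<\infty$. This does not depend on the choice of the origin, and it implies $\gamma\in\Gamma_*$ by summation by parts. Let $\Gt$ be the set of Gibbs measures carried by tempered configurations. By the ergodic theorem, it contains every stationary Gibbs measure under which $U(\gamma_0)$ has a finite mean.

\begin{theorem}[Existence and a priori estimate]\label{existence}
Suppose that $d\le3$, or that $d$ is arbitrary and (SS) holds.
\begin{enumerate}
\item[(i)] The set $\Gt$ is non-empty for every $z>0$.
\item[(ii)] For any $z_1>0$ and $\eps\in(0,\eps_0]$ there is a constant $C$ such that, for $z\le z_1$, every $\mu\in\Gt$ and every finite-volume measure $\mu=\mu_\Lambda$ obeys
\begin{equation}\label{ruelle}
r_\mu(\eta)\le e^{\Theta(\eta)}\quad(\eta\in\Gf),\qquad\Theta:=(1+\eps)b+Ca-(1-\eps)G.
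\end{equation}
\end{enumerate}
\end{theorem}

By \eqref{LP} and \eqref{dens}, the bound \eqref{ruelle} gives, for finite $\mathcal K\subset\Z^d$ and measurable $f:S\to\R$,
\begin{equation}\label{moments}
\int e^{(1-\eps)G(\gamma_{\mathcal K})+f(\gamma_{\mathcal K})}\mu(\dd\gamma)
\le\exp\Big\{z|\mathcal K|\int_Se^{f+(1+\eps)b+Ca}\,\dd\chi\Big\}.
\end{equation}

Call $\mu\in\mathcal G$ \emph{regular} if $r_\mu\le e^{(1+\eps_0)b+Ca}$ holds $\lambda_z$-a.e.\ for some $C$, and let $\Gr$ be the set of such measures. In the setting of Theorem~\ref{existence} we have $\Gt\subset\Gr$. To state the uniqueness result, put $p^\pm=1-e^{-\phi^\pm}$. For $\alpha\ge0$, $\beta>0$ and a measurable function $h$ on $S$ with $1\le h\le a$, define
\[
C_\pm=\sup_{\hx}\frac1{h(\hx)}\int p^\pm(\hx,\hy)\,h(\hy)\,e^{b(\hy)+\beta a(\hy)+\alpha h(\hy)}\,\dd\hy.
\]

\begin{theorem}[Uniqueness]\label{uniqueness}
Let $d$ be arbitrary, and suppose that for some choice of $\alpha,\beta,h$
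\begin{equation}\label{cond}
zC_-\le\alpha\qquad\text{and}\qquad z\,(C_-+C_+/e)<1.
\end{equation}
Then $\Gr$ is a singleton. If $d\le3$ or (SS) holds, then $\Gt$ is a singleton as well.
\end{theorem}

For $h=a$ and $\alpha=\beta=1$ both constants $C_\pm$ are finite, by (B1) and (B3). Hence \eqref{cond} holds for all small $z$. Often it can be put in closed form.

\begin{corollary}\label{explicit}
Suppose that $a$ is bounded or that $\phi$ has finite range. Put
\[
c_\pm=\sup_{\hx}\int p^\pm(\hx,\hy)\,e^{b(\hy)}\,\dd\hy,\qquad c_*=c_-+c_+/e.
\]
Then the conclusions of Theorem~\ref{uniqueness} hold for $z<c_*^{-1}\exp(-c_-/c_*)$.
\end{corollary}

\begin{proof}
Take $h=1$ and $\alpha=c_-/c_*$. As $\beta\downarrow0$, $C_\pm\to e^\alpha c_\pm$, and $C_-=0$ if $c_-=0$. So \eqref{cond} holds for small $\beta$.
\end{proof}

The dimension in these results cannot be raised.

\begin{theorem}[Failure for $d\ge4$]\label{sharp}
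Let $d\ge4$ and $W=0$.
\begin{enumerate}
\item[(i)] There is a bounded stable potential $\Phi$ of finite range such that $\mathcal G=\emptyset$ for all large $z$.
\item[(ii)] There is a bounded stable $\Z^d$-periodic potential $\Phi$ of finite range such that, for every $z>0$, the set $\Gt$ is uncountable and $\sup_{\mu\in\Gt}\int N(\gamma_0)\,\dd\mu=\infty$.
\end{enumerate}
\end{theorem}

\subsection{Comments}\label{comments}

\textbf{1.} The hypotheses of \cite{CDKP} are \eqref{A6} and the following. The range is finite and $\Phi$ is bounded below. The positional energy of $N$ particles in one cube is at least $A_\Phi N^P-B_\Phi N$, with $A_\Phi>0$ and $P>2$. Finally, for some $q>r>0$ and $A_\chi>0$,
\[
W^-_{xy}(s,t)\le\mathcal J(|s|^r+|t|^r+C_W),\qquad\int e^{A_\chi|s|^q}\chi(\dd s)<\infty.
\]

\begin{proposition}\label{CDKPprop}
Under these hypotheses, (B1)--(B3) and (SS) hold for every small $\delta>0$ with
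\[
a(s)=1+|s|^r,\qquad b(s)=\delta|s|^q+C_\delta,\qquad G(\eta_k)=(A_\Phi-\delta)N(\eta_k)^P.
\]
The same is true in the critical case $(P-2)(q/r-1)=1$ if $\mathcal J\le\mathcal J_0(\delta)$, for some $\mathcal J_0(\delta)>0$.
\end{proposition}

So our theorems apply to that model in every dimension, and \eqref{moments} gives the exponential moments of $\kappa N(\gamma_k)^P+\vartheta\sum_{x\in\gamma_k}|\sigma_x|^q$ for all $\kappa<A_\Phi$ and $\vartheta<A_\chi$. Temperedness in \cite{CDKP} allows subexponential growth. Under the hypotheses of that paper, Corollary~\ref{explicit} also gives uniqueness in this wider class. Indeed, the a priori estimate of \cite{CDKP} gives $a(\gamma_k)=O(\log|k|)$ almost surely. For finite range this implies \eqref{growth}, which is our only use of regularity in comparing two Gibbs measures. Under stability alone the wider class is too large, since the measures of Subsection~\ref{sec-nonuniq} exist in every dimension and grow polynomially.

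\smallskip\noindent
\textbf{2.} For the classical gas take $a=1$ and $b=B$, the usual stability constant. Then \eqref{ruelle} is Ruelle's bound: the $n$-point correlation function is at most $\mathrm{const}^n$. Thus for $d\le3$ the word ``superstable'' in that bound can be replaced by ``stable''. Ruelle's own setting is (SS) with $G(\eta_k)=cN(\eta_k)^2$.

For an example with spins, let $\Phi=0$ and $W_{xy}(s,t)=J(x-y)\langle s,t\rangle$, where $J$ is continuous, positive definite and $O(|x|^{-d-1})$. Let $\chi$ be a centred Gaussian with covariance $v\,\mathrm{Id}$ and $vJ(0)<1$. Then (B1)--(B3) hold with $a=1+|s|$ and $b=J(0)|s|^2/2$. This model has no repulsive core and has $q=r=2$.

\smallskip\noindent
\textbf{3.} For a translation invariant classical gas put $\widetilde C_\pm=\int p^\pm(0,y)\,\dd y$ and $\widetilde C_*=\widetilde C_-+\widetilde C_+/e$. The range in Corollary~\ref{explicit} is then
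\[
z<\widetilde C_*^{-1}\exp\big(-B-\widetilde C_-/\widetilde C_*\big).
\]
It contains the range $z<[e^{B+1}(\widetilde C_-+\widetilde C_+)]^{-1}$ in which Procacci and Yuhjtman \cite{PY} proved convergence of the Mayer series. Baguley, G\"obel and Pappik \cite{BGP} point out that uniqueness was not known in the latter range. In their setting of locally stable potentials of finite range every Gibbs measure is regular, so Corollary~\ref{explicit} settles this. Other bounds that exploit local stability are given in \cite{BGP,He}. For repulsive potentials our range becomes $z<e/\widetilde C_+$, the bound of \cite{MP}. Better bounds are known in that case \cite{GJ}, and we claim nothing new there.

\smallskip\noindent
\textbf{4.} The potentials in Theorem~\ref{sharp} are not invariant under all translations. We do not know whether Theorem~\ref{existence}(ii) holds for fully translation invariant stable potentials in $d\ge4$.

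\section{Correlation estimate}\label{sec-bound}

In this section we prove Theorem~\ref{existence}(ii). Fix $z_1$ and $\eps$, and let $\mu$ be a tempered Gibbs measure or a finite-volume measure at activity $z\le z_1$. No constant below depends on $\mu$, on $z$, or on which cube is taken as the origin.

\subsection{One-scale estimates}

Choose $\delta\in(0,1/8]$ with $(1+2\delta)^d-1+\delta\le\eps/16$, and an integer $L_0\ge1/\delta$. Put
\[
L_{j+1}=\lceil(1+\delta)L_j\rceil,\qquad B_j=B(L_j),\qquad V_j=|B_j|.
\]
Then $L_{j+1}\le(1+2\delta)L_j$, and so
\begin{equation}\label{scales}
V_{j+1}-(1-\delta)V_j\le\eps V_j/16,\qquad V_{j+1}\le2V_j.
\end{equation}
A \emph{cut-off at scale $j$} is a function $\theta:\Z^d\to[0,\pi/2]$ equal to $\pi/2$ on $B_j$ and to $0$ outside $B_{j+1}$. Its cost in a configuration $\omega$ is
\[
\mathcal E(\theta,\omega)=\frac14\sum_{k\ne l}(\theta_k-\theta_l)^2\,I^-(\omega_k,\omega_l).
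\]
The next lemma takes the place of superstability.

\begin{lemma}\label{IMS}
For every $\omega\in\Gamma_*$ and every cut-off $\theta$ at scale $j$ there is a set $\zeta$ with $\omega_{B_j}\subset\zeta\subset\omega_{B_{j+1}}$ and
\[
H(\zeta|\omega\setminus\zeta)\ge G(\omega_{B_j})-b(\omega_{B_{j+1}})-\mathcal E(\theta,\omega).
\]
\end{lemma}

\begin{proof}
Write $\theta_x=\theta_k$ for $x\in Q_k$. Form a random set $\zeta$ by selecting the particles of $\omega$ independently with probabilities $1-\cos\theta_x$. Form $\zeta'$ in the same way with probabilities $\sin\theta_x$. Both sets lie between $\omega_{B_j}$ and $\omega_{B_{j+1}}$.

The energy $H(\zeta|\omega\setminus\zeta)$ is the sum of $\phi$ over the pairs that meet $\zeta$. A given pair does so with probability
\[
1-\cos\theta_x\cos\theta_y=\sin\theta_x\sin\theta_y+\big[1-\cos(\theta_x-\theta_y)\big].
\]
The first term is the probability that the pair lies in $\zeta'$. The bracket is between $0$ and $(\theta_x-\theta_y)^2/2$. The negative contributions are summable, so in $(-\infty,+\infty]$ we have
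\[
\E\,H(\zeta|\omega\setminus\zeta)\ge\E\,H(\zeta')-\mathcal E(\theta,\omega).
\]
By stability, $H(\zeta')\ge G(\omega_{B_j})-b(\omega_{B_{j+1}})$. One of the finitely many values of $\zeta$ gives at least the mean.
\end{proof}

We now introduce a control functional that gives extra weight to crowded cubes. By (B3) and \eqref{LP} there are $T_1<T_2<\cdots$ with
\[
\int_{\Gamma_{Q_0}}\one\{a(\xi)>T_n\}\,e^{(1+\eps)b(\xi)+(n+1)a(\xi)}\,\lambda_{z_1}(\dd\xi)\le2^{-n}.
\]
Put $g_n(t)=t\cdot\#\{i\le n:t>T_i\}$. Then $g_n(t)\le nt$, with equality for $t>T_n$, and
\begin{equation}\label{M}
M:=\sup_n\int_{\Gamma_{Q_0}}e^{(1+\eps)b(\xi)+a(\xi)+g_n(a(\xi))}\,\lambda_{z_1}(\dd\xi)<\infty.
\end{equation}

Fix $\eta\in\Gf$. By \eqref{GNZ}, $\mu$-almost no $\gamma$ has a particle at a position of $\eta$. Write $\omega=\eta\cup\gamma$. For $K\ge1$ let $n=\lceil K^{2/3}\rceil$ and
\[
F_K(\mathcal K)=\sum_{k\in\mathcal K}\Big[\eps G(\omega_k)+\eps b(\omega_k)+a(\omega_k)+g_n(a(\gamma_k))+n\,a(\eta_k)\Big].
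\]
This is non-decreasing in $K$, and
\begin{equation}\label{FU}
\eps\,U(\omega_{\mathcal K})\le F_K(\mathcal K)\le(1+n)\,U(\omega_{\mathcal K}).
\end{equation}

The hypothesis on the dimension enters only through the following lemma, which is proved in Section~\ref{sec-aux}.

\begin{lemma}\label{cutoff}
Suppose that $d\le3$ or (SS) holds. There is $K_0\ge16\log M$, and for each $K\ge K_0$ there is $j_0(K)$, with the following property. If $j\ge j_0(K)$ and $F_K(B_i)\le KV_i$ for all $i>j$, then $\mathcal E(\theta,\omega)\le KV_j/8$ for some cut-off $\theta$ at scale $j$.
\end{lemma}

For $0\le t\le KV_j$ consider the event
\[
E_j(t)=\{\gamma:\ F_K(B_j)\ge t,\ \ F_K(B_i)\le KV_i\text{ for all }i>j\}.
\]

\begin{proposition}\label{onescale}
Let $K\ge K_0$ and $j\ge j_0(K)$, and define $\Theta$ as in \eqref{ruelle} with some $C\ge0$. Suppose that $r_\mu(\eta')\le e^{\Theta(\eta')}$ for all $\eta'\subset\eta\setminus\eta_{B_j}$. Then, with $\Delta=(KV_{j+1}-t)/\eps$,
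\begin{equation}\label{onescale-est}
\int_{E_j(t)}e^{-H(\eta|\gamma)}\mu(\dd\gamma)
\le\exp\Big\{\Theta(\eta)-(C-1-n)\,a(\eta_{B_j})-t+2\Delta+\tfrac14KV_j\Big\}.
\end{equation}
For $t=t_j:=(1-\delta)KV_j$ the last three terms add up to at most $-KV_j/2$.
\end{proposition}

\begin{proof}
We may assume that $E_j(t)$ is non-empty. Let $A=B_{j+1}\setminus B_j$. On $E_j(t)$ we have $U(\omega_A)\le\Delta$ by \eqref{FU}. In particular
\begin{equation}\label{annulus}
b(\omega_A)\le\Delta,\qquad N(\eta_A)+G(\eta_A)\le\Delta.
\end{equation}

For $\gamma\in E_j(t)$ take the set $\zeta$ given by Lemmas~\ref{IMS} and~\ref{cutoff}. Write $\zeta=\zeta_1\cup\xi$ with $\zeta_1\subset\eta$ and $\xi\subset\gamma$. Note that $\xi_k=\gamma_k$ for $k\in B_j$. Using $F_K(B_j)\ge t$ and then $G(\omega_{B_j})\ge G(\eta_{B_j})$, we obtain
\begin{equation}\label{good}
\begin{split}
H(\zeta|\omega\setminus\zeta)&\ge G(\omega_{B_j})-b(\omega_{B_j})-F_K(B_j)+t-\Delta-\tfrac18KV_j\\
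&\ge-D-u(\xi),
\end{split}
\end{equation}
where
\begin{align*}
D&=\Theta(\eta_{B_j})-(C-1-n)\,a(\eta_{B_j})-t+\Delta+\tfrac18KV_j,\\
u(\xi)&=\sum_{k\in B_j}\big[(1+\eps)b(\xi_k)+a(\xi_k)+g_n(a(\xi_k))\big].
\end{align*}

Bound the indicator of $E_j(t)$ by the number of pairs $(\zeta_1,\xi)$ with $\eta_{B_j}\subset\zeta_1\subset\eta_{B_{j+1}}$, $\xi\subset\gamma_{B_{j+1}}$ and $H(\zeta|\omega\setminus\zeta)\ge-D-u(\xi)$. Apply \eqref{GNZ} to the sum over $\xi$, and call the remaining configuration $\gamma'$. With $\eta'=\eta\setminus\zeta_1$, the total energy in the exponent is
\[
H(\xi|\gamma')+H(\eta|\xi\cup\gamma')=H(\zeta_1\cup\xi\,|\,\eta'\cup\gamma')+H(\eta'|\gamma').
\]
By \eqref{good}, the left side of \eqref{onescale-est} is therefore at most
\[
e^D\int_{\Gamma_{B_{j+1}}}e^{u(\xi)}\lambda_z(\dd\xi)\ \sum_{\zeta_1}r_\mu(\eta\setminus\zeta_1).
\]
The integral is at most $M^{V_{j+1}}\le e^{KV_j/8}$. The sum has $2^{N(\eta_A)}$ terms, and each is at most $\exp\{\Theta(\eta\setminus\eta_{B_j})+G(\eta_A)\}$. Since $\Theta$ is additive over cubes, \eqref{annulus} gives \eqref{onescale-est}. For $t=t_j$ we have $t\ge7KV_j/8$ and, by \eqref{scales}, $\Delta\le KV_j/16$.
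\end{proof}

\subsection{Volume estimates}

Temperedness bounds the density by a random constant. We first make this constant deterministic.

\begin{lemma}\label{descent}
For every $\eta\in\Gf$ and $\mu$-a.e.\ $\gamma$ we have $F_{K_0}(B_j)\le K_0V_j$ for all large $j$.
\end{lemma}

\begin{proof}
First let $\eta=\emptyset$. For $K\ge K_0$ let $\Omega_K$ be the event that $F_K(B_j)\le KV_j$ for all large $j$. Proposition~\ref{onescale} gives $\mu(E_j(t_j))\le e^{-KV_j/2}$ for $j\ge j_0(K)$. By the Borel--Cantelli lemma, almost surely on $\Omega_K$,
\begin{equation}\label{improve}
F_K(B_j)<(1-\delta)KV_j\quad\text{for all large }j.
\end{equation}
Since $F_K$ is monotone in $K$, it follows that $\Omega_K\subset\Omega_{(1-\delta)K}$ up to a null set.

By \eqref{FU} and $n=o(K)$, every tempered $\gamma$ lies in $\Omega_K$ for all large $K$. Descending along the sequence $K_0(1-\delta)^{-i}$, we conclude that \eqref{improve} holds almost surely for $K=K_0$. Adding a finite set $\eta$ changes $F_{K_0}(B_j)$ by an amount that is bounded in $j$.
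\end{proof}

\begin{proof}[Proof of Theorem~\ref{existence}(ii)]
Take $K=K_0$ and $j_0=j_0(K_0)$. Choose $C$ so that
\[
e^{C-1-n}=\exp\big\{2KV_{j_0+1}/\eps+KV_{j_0}/4\big\}+\sum_{j>j_0}e^{-KV_j/2}.
\]
We use induction on $N(\eta)$, starting from $r_\mu(\emptyset)=1$.

Let $\eta\ne\emptyset$, and take as origin a cube that contains a particle of $\eta$. Then $a(\eta_{B_j})\ge1$ for all $j$, and the induction hypothesis allows us to use Proposition~\ref{onescale}. By Lemma~\ref{descent}, for almost every $\gamma$ only finitely many $j>j_0$ satisfy $F_K(B_j)>KV_j$. If there is none, then $\gamma\in E_{j_0}(0)$. Otherwise $\gamma\in E_j(t_j)$ for the largest such $j$. Summing \eqref{onescale-est} over these events gives $r_\mu(\eta)\le e^{\Theta(\eta)}$, by the choice of $C$.
\end{proof}

\section{Existence of Gibbs measures}\label{sec-exist}

Here $d$ is arbitrary. Let $\Theta$ be a measurable function on $\Gf$ with $\Theta\le(1+\eps_0)b+Ca$. Suppose that a probability measure $\mu$ satisfies
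\begin{equation}\label{factorial}
\int\sum_{\xi\Subset\gamma}F(\xi)\,\mu(\dd\gamma)\le\int F\,e^{\Theta}\,\dd\lambda_z\qquad(F\ge0).
\end{equation}
Then for all numbers $0\le c_k\le c$,
\begin{equation}\label{expsum}
\int\exp\Big\{\sum_kc_k\,a(\gamma_k)\Big\}\,\mu(\dd\gamma)\le\exp\Big\{C'\sum_kc_k\Big\},\qquad
C'=z\int a\,e^{(1+\eps_0)b+(C+c)a}\,\dd\chi.
\end{equation}
To see this, write the integrand as a product over the particles of factors $1+(e^{c_ka}-1)$ and expand. Then use $e^{c_ka}-1\le c_k\,a\,e^{ca}$ and \eqref{LP}.

\begin{proposition}\label{compact}
Suppose that $r_{\mu_\Lambda}\le e^\Theta$ a.e.\ on $\Gamma_\Lambda$ for all boxes $\Lambda$. Then there is $\mu\in\mathcal G$ with $r_\mu\le e^\Theta$ a.e.
\end{proposition}

\begin{proof}
Let $\mu_n=\mu_{B(n)}$. For bounded $\Delta$, the laws of $\gamma_\Delta$ under $\mu_n$ have $\lambda_z$-densities dominated by $e^\Theta$, which is integrable on $\Gamma_\Delta$. By weak compactness in $L^1$, a diagonal argument and Kolmogorov's theorem, a subsequence converges on all bounded local functions to a probability measure $\mu$. By truncation and monotone convergence, $\mu$ inherits \eqref{factorial}. Hence \eqref{expsum} holds for $\mu$ and all $\mu_n$ with the same constant, and $\mu(\Gamma_*)=1$.

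It remains to pass to the limit in the one-point case of \eqref{GNZ}. We may take $F(\hx,\gamma)$ bounded, local in $\gamma$, and zero for $x$ outside a bounded set. The left sides converge, because the local particle numbers are uniformly integrable.

For the right sides fix $\hx$ with $x\in Q_k$. Put $Y=a(\hx)\sum_l\psi(|k-l|)a(\gamma_l)$, and let $Y_L$ be the part of this sum with $|l|>L$. By (B1), for large $L$,
\[
e^{-H(\hx|\gamma_{B(L)})}\le e^Y,\qquad\big|e^{-H(\hx|\gamma)}-e^{-H(\hx|\gamma_{B(L)})}\big|\le Y_Le^Y.
\]
By \eqref{expsum}, all exponential moments of $Y$ are bounded uniformly in $n$. Also, the mean of $Y_L$ tends to zero as $L\to\infty$, uniformly in $n$. By the Cauchy--Schwarz inequality, so does the mean of $Y_Le^Y$. Thus $\int F(\hx,\gamma)e^{-H(\hx|\gamma)}\mu_n(\dd\gamma)$ converges to the same integral under $\mu$. These integrals are dominated by $\|F\|_\infty e^{\Theta(\hx)}$, so we may integrate over $\hx$. Hence $\mu\in\mathcal G$, and \eqref{factorial} now says that $r_\mu\le e^\Theta$ a.e.
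\end{proof}

\begin{proof}[Proof of Theorem~\ref{existence}(i)]
Apply part (ii) with $\eps=\eps_0/2$, and then Proposition~\ref{compact}. Since $\eps U+\Theta\le(1+\eps_0)b+(C+1)a$, the resulting measure satisfies
\[
\int e^{\eps U(\gamma_{B(L)})}\mu(\dd\gamma)\le e^{\mathrm{const}\cdot|B(L)|}
\]
by \eqref{dens}. The Borel--Cantelli lemma shows that it is tempered.
\end{proof}

\section{Uniqueness of Gibbs measures}\label{sec-uniq}

Throughout this section $d$ is arbitrary and \eqref{cond} holds.

\subsection{Cluster representation of the model}

Given $\gamma$, join each pair of its particles by an edge, independently, with probability $p^-(\hx,\hy)$. We call the connected components \emph{clusters}. For non-empty $\xi\in\Gf$ let $c(\xi)$ be the probability that the graph built on $\xi$ is connected. The probability that $\xi\Subset\gamma$ is a cluster is then $c(\xi)e^{-I^-(\xi,\gamma\setminus\xi)}$. Define a measure on the non-empty finite configurations by
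\[
\nu(\dd\xi)=c(\xi)\,e^{-H(\xi)}\lambda_z(\dd\xi),
\]
and put $\tau=z\,e^{b+\beta a+\alpha h}$, a function of one particle. By the definition of $C_\pm$,
\begin{equation}\label{kernel}
\int p^\pm(\hx,\hy)\,\tau(\hy)h(\hy)\,\dd\hy\le zC_\pm\,h(\hx).
\end{equation}

\begin{lemma}\label{trees}
For every one-particle function $f\ge0$,
\begin{equation}\label{tree-est}
\int f(\xi)\,e^{\beta a(\xi)}\nu(\dd\xi)\le\int f\tau\,\dd\hx,\qquad
\int f(\xi)\,h(\xi)\,\nu(\dd\xi)\le\frac1{1-zC_-}\int f\tau h\,\dd\hx.
\end{equation}
Moreover, $r_{\mu_\Lambda}\le e^{b+\beta a+\alpha h}$ a.e.\ on $\Gamma_\Lambda$ for every bounded $\Lambda$.
\end{lemma}

\begin{proof}
Let $T(\xi)$ be the sum, over the trees with vertex set $\xi$, of the product of $p^-$ over the edges. By the union bound and stability, $c(\xi)e^{-H(\xi)}\le T(\xi)e^{b(\xi)}$. Put
\[
\tau_*(\hx)=z\int T(\xi\cup\hx)\,e^{(b+\beta a)(\xi\cup\hx)}\lambda_z(\dd\xi).
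\]
Let $\tau_n$ be the contribution of the trees of depth at most $n$ from the root $\hx$. Then $\tau_0=ze^{b+\beta a}$, and removing the root gives
\[
\tau_{n+1}(\hx)=ze^{b(\hx)+\beta a(\hx)}\exp\int p^-(\hx,\hy)\,\tau_n(\hy)\,\dd\hy.
\]
By \eqref{kernel}, $h\ge1$ and $zC_-\le\alpha$, induction yields $\tau_*\le\tau$. This proves the first inequality in \eqref{tree-est}.

In the second inequality each tree has two marked vertices, possibly equal. Deleting the edges of the path between them leaves one rooted tree at each vertex of the path. So the left side is at most
\[
\sum_{n\ge0}\int f(\hx_0)\tau(\hx_0)\prod_{i=1}^n\big[p^-(\hx_{i-1},\hx_i)\tau(\hx_i)\big]\,h(\hx_n)\,\dd\hx_0\cdots\dd\hx_n,
\]
and \eqref{kernel} applies.

Finally let $\gamma$ have law $\mu_\Lambda$. For $\eta\subset\gamma$, decompose according to the union $\eta\cup\xi$ of the clusters that meet $\eta$. A given $\xi$ occurs with probability at most $e^{-I^-(\eta\cup\xi,\,\gamma\setminus(\eta\cup\xi))}$ times the sum of $\prod p^-$ over the forests on $\eta\cup\xi$ with one point of $\eta$ in each tree. Apply \eqref{GNZ} to $\eta\cup\xi$. The attraction to the rest of $\gamma$ cancels, the repulsion may be dropped, and $e^{-H(\eta\cup\xi)}\le e^{b(\eta\cup\xi)}$. Integrating over $\xi$ gives $z^{N(\eta)}r_{\mu_\Lambda}(\eta)\le\prod_{\hx\in\eta}\tau_*(\hx)$ a.e.
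\end{proof}

The next lemma holds whatever the constant in the regularity bound is.

\begin{lemma}\label{finite}
If $\mu\in\Gr$, then almost surely all clusters are finite.
\end{lemma}

\begin{proof}
Let $\Lambda_j=B(j^2)$. Almost surely, for all large $j$ and all $k\in\Lambda_{j+1}$,
\begin{equation}\label{growth}
\sum_l\psi(|k-l|)\,a(\gamma_l)\le j^{1/4},\qquad
\sum_{|l-k|\ge j}\psi(|k-l|)\,a(\gamma_l)\le\beta/4.
\end{equation}
Indeed, use \eqref{expsum} with $c_l=\psi(|k-l|)$ for the first sum and with $c_l=\sqrt j\,\psi(|k-l|)\one\{|l-k|\ge j\}$ for the second. These coefficients are bounded, since $\psi(j)=O(1/j)$. The probabilities of failure are $O(e^{-j^{1/4}})$ and $O(e^{-\beta\sqrt j/8})$, so the Borel--Cantelli lemma applies. As $\psi(0)\ge1$, \eqref{growth} also gives $a(\gamma_{\Lambda_{j+1}})\le P_j:=j^{1/4}|\Lambda_{j+1}|$.

For $\hx\in\gamma_0$ let $\xi_j$ be its component in the graph restricted to $\Lambda_j$. Let $\mathcal A(i,s)$ be the event that \eqref{growth} holds for all $j\ge i$ and that $a(\xi_i)\ge s$ for some $\hx\in\gamma_0$. On this event $a(\xi_j)$ grows at most polynomially in $j$. Hence there is a first $j\ge i$ with $a(\xi_{j+1})\le(1+j^{-1/2})a(\xi_j)$. Each earlier step added a particle. Thus $\xi=\xi_j$ and $D=\xi_{j+1}\setminus\xi_j$ satisfy
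\begin{equation}\label{folner}
\xi\subset\gamma_{\Lambda_j},\quad\xi\cap\gamma_0\ne\emptyset,\quad a(\xi)\ge s+j-i,\quad
D\subset\gamma_{\Lambda_{j+1}}\setminus\xi,\quad a(D)\le j^{-1/2}a(\xi).
\end{equation}
Moreover, $\xi$ is connected and has no edge to $\gamma_{\Lambda_{j+1}}\setminus(\xi\cup D)$.

Now fix $\gamma$ obeying \eqref{growth}, and fix $j,\xi,D$ obeying \eqref{folner}. Then
\[
I^-(\xi,D)\le j^{-1/4}a(\xi),\qquad I^-(\xi,\gamma\setminus\gamma_{\Lambda_{j+1}})\le\beta a(\xi)/4.
\]
So the two conditions on the edges hold with probability at most
\[
c(\xi)\,e^{-I^-(\xi,\gamma\setminus\xi)}\,e^{(j^{-1/4}+\beta/4)a(\xi)}.
\]
There are at most $(1+P_j)^{j^{-1/2}a(\xi)}$ choices of $D$. If $i$ is large, the sum over $D$ is therefore at most $c(\xi)e^{-I^-(\xi,\gamma\setminus\xi)}e^{\beta a(\xi)/2}$. Summing over $\xi$ by \eqref{GNZ} and using \eqref{tree-est}, we get
\[
\mathbb P(\mathcal A(i,s))\le\sum_{j\ge i}\int\one\{\xi_{Q_0}\ne\emptyset,\ a(\xi)\ge s+j-i\}\,e^{\beta a(\xi)/2}\nu(\dd\xi)
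\le\frac{e^{-\beta s/2}}{1-e^{-\beta/2}}\int_{Q_0\times S}\tau\,\dd\hx.
\]

If an infinite cluster meets $Q_0$, then almost surely, for each $s$, the event $\mathcal A(i,s)$ occurs for all large $i$. Letting $i\to\infty$ and then $s\to\infty$ shows that this has probability zero. The same argument applies to every cube.
\end{proof}

\subsection{Proof of the uniqueness}

\begin{proof}[Proof of Theorem~\ref{uniqueness}]
The set $\Gr$ is non-empty by Lemma~\ref{trees} and Proposition~\ref{compact}. The assertion about $\Gt$ follows from the one about $\Gr$ and Theorem~\ref{existence}. It remains to show that any two regular Gibbs measures coincide.

Let $\mu\in\Gr$, and let $\mathcal C$ be the collection of clusters. Let $\mathcal U$ be the set of measurable functions $u:\Gf\to[0,1]$ with $\int(1-u)\,\dd\nu<\infty$. It is convex and closed under products. It contains the functions $k_\xi=e^{-I^+(\xi,\cdot)}$, by \eqref{kernel}, \eqref{tree-est} and
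\begin{equation}\label{union}
1-k_\xi(\xi')\le\sum_{\hx\in\xi}\sum_{\hy\in\xi'}p^+(\hx,\hy).
\end{equation}
For $u\in\mathcal U$ put $Z(u)=\E\prod_{\xi\in\mathcal C}u(\xi)$. By Lemma~\ref{finite}, $e^{-I^+(\xi,\gamma)}=\prod_{\xi'\in\mathcal C}k_\xi(\xi')$. So \eqref{GNZ} gives, for $F\ge0$,
\begin{equation}\label{clusterGNZ}
\E\sum_{\xi\in\mathcal C}F(\xi)\prod_{\xi'\in\mathcal C\setminus\{\xi\}}u(\xi')=\int F(\xi)\,Z(uk_\xi)\,\nu(\dd\xi).
\end{equation}

For $v\in\mathcal U$ and $t\in[0,1]$ let $v^{(t)}=1-t(1-v)$. By \eqref{clusterGNZ}, the sum $\sum_{\xi\in\mathcal C}(1-v(\xi))$ is integrable. We may therefore differentiate under the expectation and obtain
\[
\frac{\dd}{\dd t}Z(uv^{(t)})=-\int u(\xi)(1-v(\xi))\,Z(uv^{(t)}k_\xi)\,\nu(\dd\xi).
\]
Since $k_\xi\le1$, the case $u=1$ shows that $Z(v)\ge\exp\{-\int(1-v)\,\dd\nu\}>0$. We may thus define $y(u,\xi)=Z(uk_\xi)/Z(u)\in(0,1]$, and
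\begin{equation}\label{recursion}
\frac{Z(uv)}{Z(u)}=\exp\Big\{-\int_0^1\!\!\int u(\xi')(1-v(\xi'))\,y(uv^{(t)},\xi')\,\nu(\dd\xi')\,\dd t\Big\}.
\end{equation}

Take $v=k_\xi$. Then \eqref{recursion} says that $\sqrt{y(u,\xi)}=e^{-\|w\|^2/2}$. Here $w(t,\xi')=y(uk_\xi^{(t)},\xi')^{1/2}$, and the norm is that of $L^2\big(\dd t\otimes u(1-k_\xi)\nu\big)$. This space does not depend on $\mu$.

Let $y_1,y_2$ correspond to two regular measures. Suppose that
\begin{equation}\label{hyp}
\big|\sqrt{y_1(u,\xi)}-\sqrt{y_2(u,\xi)}\big|^2\le\kappa\,h(\xi)
\end{equation}
for all $u\in\mathcal U$ and all non-empty $\xi$. This is true for $\kappa=1$. The function $s\mapsto e^{-s^2/2}$ has Lipschitz constant $e^{-1/2}$. By \eqref{union}, \eqref{tree-est} and \eqref{kernel}, the left side of \eqref{hyp} is therefore at most
\[
\frac1e\|w_1-w_2\|^2\le\frac\kappa e\int(1-k_\xi(\xi'))\,h(\xi')\,\nu(\dd\xi')
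\le\kappa\,\frac{zC_+}{e(1-zC_-)}\,h(\xi).
\]
The last fraction is less than $1$ by \eqref{cond}. Iteration gives $y_1=y_2$.

Now \eqref{recursion} with $u=1$ gives $Z_1=Z_2$ on $\mathcal U$. Let $f\ge0$ be a one-particle function with spatially bounded support. Then $v(\xi)=e^{-f(\xi)}$ belongs to $\mathcal U$ by \eqref{tree-est}, and $Z(v)=\int e^{-f(\gamma)}\mu(\dd\gamma)$. The two measures have the same Laplace functional, so they are equal.
\end{proof}

\section{Counterexamples in dimensions $d\ge4$}\label{sec-counter}

In this section $W=0$ and the spins play no role. We take $a=1$, a constant $b$, and $G=0$.

\subsection{Non-existence}

The idea is to collect a small gain of free energy from every site of a large box and to transmit it to the origin along a stiff tree. The geometry is that of branched transport \cite{Xia}.

\begin{proof}[Proof of Theorem~\ref{sharp}(i)]
\emph{Step 1: the trees.} Regard $\Z^4$ as a subset of $\Z^d$. A \emph{block} of level $i\ge0$ is a set $2^ik+\{0,\dots,2^i-1\}^4$ with $k\in\mathbb N_0^4$. Its \emph{corner} is $2^ik$, and its \emph{parent} is the block of level $i+1$ that contains it. For every block not containing the origin, choose a shortest lattice path from its corner to the corner of its parent. This path lies in the parent and has at most $5\cdot2^i$ sites.

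Introduce one vertex of level $i$ for each such block and each site of its path. Join consecutive vertices of a path. Join the last vertex to the first vertex of the parent's path, unless the parent contains the origin. In that case the last vertex sits at the origin and is called a \emph{root}. We obtain infinitely many disjoint finite trees, $15$ for each level of the root. All degrees are at most $17$.

Each lattice site carries at most $16$ vertices of level $i$. So we can assign disjoint Borel sets $D_v$ to the vertices, with $D_v$ in the cube of its site and $|D_v|=2^{-i-5}$ for $v$ of level $i$.

\emph{Step 2: the potential.} Put $g_v=7^i$ for $v$ of level $i$, and let $v^+$ be the next vertex towards the root. Consider the quadratic form
\[
\mathcal D(n)=\sum_{v\text{ not a root}}g_v^2\Big(\frac{n_v}{g_v}-\frac{n_{v^+}}{g_{v^+}}\Big)^2=\sum_{v,v'}q_{vv'}n_vn_{v'},
\]
with $q$ symmetric. Since $g_{v^+}\ge g_v$, we have $0\le q_{vv}\le17$ and $|q_{vv'}|\le1$ for $v\ne v'$. Set $\Phi(x,y)=2q_{vv'}$ for $x\in D_v$, $y\in D_{v'}$, and $\Phi=0$ otherwise. This potential is bounded and has finite range. If $n_v$ is the number of particles in $D_v$, then $H=\mathcal D(n)-\sum_vq_{vv}n_v\ge-17N$. So it is stable.

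The particles of one tree interact with no others. Under any Gibbs measure, their occupation numbers therefore have law proportional to
\[
\pi(n)=e^{-\mathcal D(n)}\prod_v\frac{(z|D_v|e^{q_{vv}})^{n_v}}{n_v!}.
\]

\emph{Step 3: the root is occupied.} Fix a tree with root $o$ of level $J$, and put $m=\sum_vg_v$. The tree has $16^{J-i}$ paths of level $i\le J$. As $\sum_i5(14/16)^i=40$, we have $16^J\le m\le40\cdot16^J$. For the same reason, the total weight $M_v$ of a vertex $v$ of level $i$ and its descendants is at most $40\cdot16^i$. Hence, with a constant $c$ independent of $J$,
\begin{align}
\sum_v\frac{M_v^2}{g_v^2}&\le8000\cdot16^J\sum_i\Big(\frac{32}{49}\Big)^i\le cm,\label{flow}\\
\sum_vg_v\log\frac{g_v}{|D_v|}&\le5\cdot16^J\sum_i\Big(\frac{14}{16}\Big)^i\log(32\cdot14^i)\le cm.\label{entropy}
\end{align}

If $n_o=0$, then
\[
N:=\sum_vn_v=\sum_{v\ne o}M_v\Big(\frac{n_v}{g_v}-\frac{n_{v^+}}{g_{v^+}}\Big).
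\]
So $N^2\le cm\,\mathcal D(n)$, by \eqref{flow} and the Cauchy--Schwarz inequality. The tree has at most $m$ vertices, and therefore, for $z\ge1$,
\[
\sum_{n:\,n_o=0}\pi(n)\le e^m\sup_{N\ge0}e^{N(17+\log z)-N^2/(cm)}\le\exp\big\{m+cm(17+\log z)^2/4\big\}.
\]
On the other hand, take $n=tg$ with $t=\lfloor ze^{-c-1}\rfloor$. Then $\mathcal D(n)=0$. By \eqref{entropy} and $n!\le n^n$,
\[
\pi(tg)\ge\exp\{tm(\log(z/t)-c)\}\ge e^{tm}.
\]
Since $t$ grows linearly in $z$, there is $z_*$, independent of $J$, such that for $z\ge z_*$ the root is empty with probability at most $e^{-m}\le\exp(-16^J)$.

By the Borel--Cantelli lemma, all but finitely many roots are occupied. Thus under any Gibbs measure the cube $Q_0$ would contain infinitely many particles, which is impossible.
\end{proof}

\subsection{Non-uniqueness}\label{sec-nonuniq}

\begin{proof}[Proof of Theorem~\ref{sharp}(ii)]
Let $e_1$ be the first unit vector. Set $\Phi(x,y)=4$ if $x,y$ lie in the same cube, $\Phi(x,y)=-2$ if their cubes differ by $\pm e_1$, and $\Phi=0$ otherwise. Then
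\[
H(\gamma)=\sum_k\big(N(\gamma_k)-N(\gamma_{k+e_1})\big)^2-2N(\gamma),
\]
so $\Phi$ is stable. Different rows in the direction $e_1$ do not interact. The occupation numbers $(n_k)_{k\in\Z}$ of a row follow the same model with $d=1$.

Consider the finite-volume measure of one row on $\{-L,\dots,L\}$, tilted by $e^{s(n_{-L}+n_L)}$ with $s\ge0$. Let $u_k=u_{-k}$ be the mean of $n_k$. For $|k|<L$, \eqref{GNZ} and Jensen's inequality give
\[
u_k=z\,\E\,e^{2(n_{k-1}-2n_k+n_{k+1})}\ge z\,e^{2(u_{k-1}-2u_k+u_{k+1})}.
\]
Summing the resulting bound on second differences twice, and using $u_1=u_{-1}$, we get
\[
u_{k+1}\le u_0+(k+1)^2\max_{0\le i\le k}\log^+(u_i/z),\qquad0\le k<L.
\]
By induction, for every $\bar u$ there is $D=D(\bar u,z)$ such that
\begin{equation}\label{poly}
u_0\le\bar u\quad\Longrightarrow\quad u_k\le D(1+|k|)^{5/2}\quad\text{for }|k|\le L.
\end{equation}

For $s=0$, Theorem~\ref{existence}(ii) with $d=1$ bounds $u_0$ by a constant $u_*(z)$ independent of $L$. As $s\to\infty$ we have $u_L\to\infty$, so $u_0$ is unbounded by \eqref{poly}. By continuity, for every $\bar u>u_*(z)$ and every $L$ we can choose $s$ with $u_0=\bar u$.

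Next we show that $n_0$ is uniformly integrable. Products and convolutions of log-concave sequences are log-concave \cite{Ho}. Sum out the other variables from the boundary inwards. Each step multiplies by a log-concave sequence and convolves with $e^{-n^2}$. Hence $\mathbb P(n_0=n)=f(n)/n!$ with $f$ positive and log-concave. The ratio $\varrho(n)=f(n+1)/f(n)$ is non-increasing, so Chebyshev's association inequality gives
\[
\E\,n_0(n_0-1)=\E\,n_0\varrho(n_0)\le\E\,n_0\cdot\E\,\varrho(n_0)=\bar u^2.
\]

By \eqref{poly}, these measures are tight on $\mathbb N_0^{\Z}$ as $L\to\infty$. Take a limit point. It satisfies the DLR equations, because the kernels depend on finitely many discrete variables. It has $\E\,n_0=\bar u$ and $\E\,n_k\le D(1+|k|)^{5/2}$. Thus $\sum_k(1+|k|)^{-4}n_k<\infty$ almost surely, and so $\sum_{|k|\le L}n_k=O(L^4)$.

Use this measure for the row through the origin. For the other rows use independent copies of a tempered Gibbs measure of the one-dimensional model. Place the particles uniformly in their cubes. The result is a Gibbs measure. By \eqref{moments} and the Borel--Cantelli lemma, the other rows contribute $O(L^d)$ particles to $B(L)$. For $d\ge4$ the measure is therefore tempered, and $N(\gamma_0)$ has mean $\bar u$. Since $\bar u>u_*(z)$ was arbitrary, the proof is complete.
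\end{proof}

\section{Proofs of auxiliary results}\label{sec-aux}

\begin{proof}[Proof of Lemma~\ref{cutoff}]
Let $w=L_{j+1}-L_j\ge\delta L_j$. We will choose $\theta_k=\theta(|k|)$, where $\theta(\cdot)$ has Lipschitz constant at most $\pi/w$. Put
\[
\iota_j=\sum_{k\in\Z^d}\psi(|k|)\min(1,|k|/w)^2,\qquad
\iota_j'=\sum_{i\ge j+2}\psi(L_i-L_{i-1})\,V_{i+1}.
\]
By Cauchy's condensation test,
\begin{equation}\label{condens}
\sum_{\ell\in\{1,2,4,\dots\}}\ell^d\psi(\ell)<\infty.
\end{equation}
Hence $\iota'_j\to0$ as $j\to\infty$, and $\iota_j\to0$ by dominated convergence. We use two facts. First, for every $k$,
\[
\sum_l\psi(|k-l|)(\theta_k-\theta_l)^2\le\pi^2\iota_j.
\]
Second, if $k\in B_{i+1}\setminus B_i$ with $i\ge j+2$ and $\theta_l\ne\theta_k$, then $l\in B_{j+1}$ and $|k-l|\ge L_i-L_{i-1}$.

\emph{The case (SS).} Let $\theta(\cdot)$ be linear on $[L_j,L_{j+1}]$. Separate the cubes $k\in B_{j+2}$ from the others and use \eqref{FU}. This gives
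\[
\mathcal E\le\frac12\sum_kU(\omega_k)\sum_l\psi(|k-l|)(\theta_k-\theta_l)^2
\le\frac{\pi^2K}{2\eps}\big(V_{j+2}\,\iota_j+V_{j+1}\,\iota_j'\big)=o(V_j),
\]
which is enough.

\emph{The case $d\le3$.} Put $A_k=a(\omega_k)$. By (B1),
\[
4\mathcal E\le\sum_{k,l}\psi(|k-l|)(\theta_k-\theta_l)^2A_kA_l.
\]
The pairs with an index outside $B_{j+2}$ contribute at most $\pi^2K^2V_{j+1}\iota'_j=o(V_j)$.

For $k\in B_{j+2}$ write $A_k=A_k'+A_k''$, where $A'_k=a(\gamma_k)\one\{a(\gamma_k)\le T_n\}$. Then
\[
A_kA_l\le A_k''A_l''+T_n(A_k+A_l).
\]
The second term contributes at most $2\pi^2T_nKV_{j+2}\iota_j=o(V_j)$. By the definition of $F_K$,
\[
m:=\sum_{k\in B_{j+2}}A_k''\le KV_{j+2}/n\le4K^{1/3}V_j.
\]
Let $m_\rho=\sum_{|k|=\rho}A_k''$ for $0\le\rho\le L_{j+2}$, and $m_\rho=0$ otherwise. As $\psi$ is non-increasing, it remains to estimate
\[
\Sigma=\sum_{\rho,\rho'}\psi(|\rho-\rho'|)\big(\theta(\rho)-\theta(\rho')\big)^2m_\rho m_{\rho'}.
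\]

We choose $\theta$ so that it varies only where these masses are small. Put $\kappa=18m/w$. Call an integer $u\in[L_j,L_{j+1})$ \emph{good} if
\[
\sum_{|\rho-u|\le\ell}m_\rho\le\kappa\ell\qquad\text{for all integers }\ell\ge1.
\]
Every other $u$ in this range is the centre of an integer interval $\mathcal I$ of mass greater than $\kappa|\mathcal I|/3$. By the Vitali covering lemma there are at most $9m/\kappa=w/2$ such points, and there are none if $m=0$. So at least $w/2$ integers are good. Define
\[
\theta(\rho)=\frac\pi2\cdot\frac{\#\{\text{good }u\ge\rho\}}{\#\{\text{good }u\}}.
\]
This gives a cut-off at scale $j$, with Lipschitz constant at most $\pi/w$.

Fix $\rho$ and a power of two $\ell$. Consider those $\rho'$ with $\ell\le|\rho-\rho'|<2\ell$ and $\theta(\rho')\ne\theta(\rho)$. If there is one, then there is a good $u$ with $|u-\rho|<2\ell$. All these $\rho'$ lie within $4\ell$ of $u$, so their total mass is at most $4\kappa\ell$. Summing over powers of two, we get
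\[
\Sigma\le m\sum_{\ell\le L_{j+2}}\psi(\ell)\Big(\frac{2\pi\ell}w\Big)^2\,4\kappa\ell
=\frac{288\pi^2m^2}{w^3}\sum_{\ell\le L_{j+2}}\ell^3\psi(\ell).
\]
Since $d\le3$, \eqref{condens} shows that the last sum is $O(L_j^{3-d})$. Therefore
\[
\Sigma\le c\,K^{2/3}V_j^2L_j^{-d}\le c'K^{2/3}V_j,
\]
where $c$ and $c'$ depend only on $d$, $\psi$ and $\delta$. Choose $K_0\ge16\log M$ so large that $c'K^{2/3}\le K/4$ for all $K\ge K_0$. Then choose $j_0(K)$ so that the $o(V_j)$ terms add up to at most $KV_j/4$. This gives $4\mathcal E\le KV_j/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{CDKPprop}]
We have $\phi^-(\hx,\hy)\le\mathrm{const}\cdot(a(\sigma_x)+a(\sigma_y))$, and the range is finite. So (B1) holds, with $\psi$ a large multiple of the indicator of a finite interval. Condition (B3) holds with $\eps_0=1$ once $2\delta<A_\chi$, because $r<q$.

Put $p=q/(q-r)$. The inequality $(P-2)(q/r-1)\ge1$ is equivalent to $p+1\le P$, with equality in the same case. Write $N_k=N(\eta_k)$. For $\delta'>0$, Young's inequality gives $N_k|s|^r\le\delta'|s|^q+c(\delta')N_k^p$. Hence, for all $k,l$,
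\begin{equation}\label{young}
N_k\sum_{x\in\eta_l}|\sigma_x|^r\le\delta'\sum_{x\in\eta_l}|\sigma_x|^q+c(\delta')\big(N_k^{p+1}+N_l^{p+1}\big).
\end{equation}
With $\delta'=1$ this yields the second inequality in (SS), after enlarging $\psi$.

Summing \eqref{young} over the pairs of cubes within the range of interaction, we get
\[
H(\eta)\ge\sum_k\Big[A_\Phi N_k^P-B_\Phi N_k-c_1(1+\mathcal J)N_k^2-c_1\mathcal Jc(\delta')N_k^{p+1}\Big]
-c_1\mathcal J\delta'\sum_{x\in\eta}|\sigma_x|^q,
\]
with $c_1$ independent of $\mathcal J$ and $\delta'$. If $p+1<P$, choose $\delta'$ with $c_1\mathcal J\delta'\le\delta$. The negative terms in the bracket are then bounded by $\delta N_k^P+C_\delta N_k$. If $p+1=P$, take $\delta'=1$ and $\mathcal J$ so small that $c_1\mathcal J\max(1,c(1))\le\delta/2$. The same bound follows, since $P>2$. In both cases $H\ge G-b$.
\end{proof}

\end{document}
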